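\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\rx}{{\rm x}}
\newcommand{\rp}{{\rm p}}
\newcommand{\rz}{{\rm z}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
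\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\lapse}{\mathsf{f}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\Gs}{\Gamma_{\rm s}}
\newcommand{\coinf}{C_0^\infty}
\newcommand{\cbinf}{C_{\rm b}^\infty}
\newcommand{\ab}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title{The Hawking effect for the Nelson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schr\"odinger particle, trapped outside a black hole, is coupled to a quantized Klein-Gordon field as in the Nelson model. The space-time is Schwarzschild-de Sitter or Reissner-Nordstr\"om-de Sitter at late times and arbitrary before. We prove that for every non-zero coupling constant, every quasi-free Hadamard state of the field and every normal initial state, the interacting system converges to one and the same stationary state. In this state each horizon emits black-body radiation at its Hawking temperature. The two temperatures need not be equal, and the trap may have any number of wells.
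\end{abstract}
\maketitle

\section{Introduction}

The Nelson model \cite{Ne} couples a non-relativistic particle linearly to a scalar quantum field. G\'erard, Hiroshima, Panati and Suzuki extended it to static space-times, where the boson mass becomes a function $m(x)$ of the position. They found the threshold for the existence of a ground state: there is one if $m(x)\geq C\ab{x}^{-1}$ \cite{GHPS2}, and there is none if $m(x)\leq C\ab{x}^{-\mu}$ with $\mu>1$ \cite{GHPS3}. Their guiding example is the exterior of a black hole, where the effective mass vanishes at the horizon, and the long-term goal stated in \cite{GHPS2} is a proof of the Hawking effect for interacting models. We give such a proof for the Nelson model in $3+1$ dimensions, with positive cosmological constant and at arbitrary coupling.

Between the black hole horizon and the cosmological horizon the Hamiltonian is formally
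\begin{equation}\label{formal}
-\frac12\Delta_\rx+V(\rx)+\frac12\int\big(\pi(x)^2+\varphi(x)\,h\varphi(x)\big)dx+q\int\rho_{\iota(\rx)}(x)\varphi(x)\,dx .
\end{equation}
Here $h$ is the spatial part of the Klein-Gordon operator and $\rho$ is an ultraviolet cutoff. The map $\iota$ identifies the configuration space $\rr^3$ of the particle with a bounded region outside the black hole, and $V$ is a harmonic potential plus an arbitrary smooth bounded one. After a collapse the field is not in a ground state, and the question is what its state becomes at late times.

For free fields the answer predicted by Hawking \cite{Ha} has been proved in many forms \cite{FH,Ba,Haf,Dr}. Hollands, Wald and Zahn \cite{HWZ} showed that on the space-times considered here all Hadamard states approach the Unruh state. For interacting models the closest result is that of Bouvier and G\'erard \cite{BG}, on fermions with a localized interaction in $1+1$ dimensions. Sewell's theorem \cite{Se} covers interacting fields, but it concerns a state which is already invariant. The published results known to us on a quantum system coupled to thermal bosons need either weak coupling \cite{JP1,BFS,DJ,MMS,DRK}, as does the treatment of the Unruh effect in \cite{DBM}, or a small perturbation of a linear system \cite{MB}. See \cite{DJP2} for a recent account.

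Our result is Theorem \ref{main}. There is no small parameter in it, and there are two further difficulties. The two horizons in general have different temperatures, so no Gibbs state is available to prevent the particle from heating up. Moreover a charge density which moves in three dimensions need not radiate, so it is not clear that the radiation sees the whole state of the particle. The proof has three parts.

\medskip

{\bf Reduction to a compactness problem.}
By a theorem of Verch \cite{Ve}, all quasi-free Hadamard states are normal with respect to the Unruh state on late-time observables. In the Unruh representation the bosons move on a line, as in \cite{JP1}. Those which have passed the trap long ago have a uniformly small influence on the entire future. This is a quantum analogue of the asymptotic strong Feller property \cite{HM}, and compactness of reduced density matrices is used in a similar way in \cite{DGK}. It reduces the theorem to the next two statements.

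\medskip

{\bf The particle does not heat up.}
If the energy of the particle escaped to infinity, its motion would become classical and periodic. A classical charge on a closed curve always radiates, so the energy would decrease at a positive rate, which is absurd. The absence of radiationless motions plays the same role in the classical theory \cite{KSK}.

\medskip

{\bf Loss of memory.}
We show that only the scalars commute with the outgoing asymptotic fields (see \cite{DG} for these fields at zero temperature). At equal temperatures such an operator must also commute with the scattering operators of all classical waves sent at the particle. We mix four waves of high frequency to produce an effective potential concentrated near any given space-time point. Here we borrow the ponderomotive potential from physics, and from \cite{KLU} the idea of creating point sources by wave interaction. For unequal temperatures we heat the colder horizon, for a long but finite time, with classical noise. The principle that loss of memory does not depend on the state of the input is known for quantum Markov chains \cite{GHK}.

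\medskip

{\bf Organization.}
Section \ref{sec2} contains the model and the main theorem. Section \ref{sec3} sets up the Unruh representation, the asymptotic fields and the compactness estimate. Theorem \ref{main} is proved in Section \ref{sec4}, apart from the high frequency construction, which is given in Appendix \ref{app}.

\section{The Nelson model outside a black hole}\label{sec2}

\subsection{Notation}

{\bf Hilbert spaces and functions:} Scalar products $(\cdot|\cdot)$ are linear on the right. We write $\ab{x}=(1+|x|^2)^{1/2}$, $\BB$ for the closed unit ball of $\rr^3$, and $\cbinf$ for the smooth functions which are bounded together with all their derivatives.

{\bf Bosonic Fock space:} On $\Gs(\ch)$ we have the vacuum $\Omega$, the number operator $N$, the fields $\phi(f)=(a(f)+a^*(f))/\sqrt2$ and the Weyl operators $W(f)=\e^{\ii\phi(f)}$. For $\psi\in\Dom N^{1/2}\subset\cK\otimes\Gs(\ch)$ we define $a\psi\in\ch\otimes\cK\otimes\Gs(\ch)$ by $(f\otimes\psi'|a\psi)=(\psi'|a(f)\psi)$. Thus $\|p\,a\psi\|^2=(\psi|d\Gamma(p)\psi)$ for every projection $p$ on $\ch$.

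The particle position is denoted by $\rx$ and the boson position by $x$.

\subsection{Space-time and boson one-particle energy}
Consider the metric
\[
-\lapse\,dt^2+\lapse^{-1}dr^2+r^2d\theta^2,\qquad \lapse(r)=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac{\Lambda r^2}3,\qquad\theta\in S^2,
\]
and a real Klein-Gordon field of mass $m$. We assume
\[
\begin{array}{ll}
(B1)& M,\Lambda>0,\hbox{ and the two largest zeros of $\lapse$ are positive and simple},\\
(B2)& m>0 .
\end{array}
\]
The value $Q=0$ is allowed. The two zeros $r_b<r_c$ are the black hole and cosmological horizons, with inverse Hawking temperatures
\begin{equation}\label{hawk}
\beta_j=4\pi/|\lapse'(r_j)|,\qquad j\in\{b,c\}.
\end{equation}
Choose a time function $t_*=t+T(r)$ with spacelike level sets which is regular across both future horizons. For a small $\delta>0$ let
\[
\sM_+=\{t_*>0,\ r_b-\delta<r<r_c+\delta\}.
\]
This region is globally hyperbolic. A space-time describing a collapse to such a black hole contains a causally convex copy of $\sM_+$, and a state which is Hadamard before the collapse restricts to a Hadamard state on it. We use nothing else about the collapse.

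In the static region $r_b<r<r_c$ put $ds=dr/\lapse$ and $x=(s,\theta)\in\Sigma:=\rr\times S^2$. The Klein-Gordon field multiplied by $r$ is denoted by $\varphi$. It solves $\partial_t^2\varphi+h\varphi=0$, where
\[
h=-\partial_s^2+\lapse\,\big(-r^{-2}\Delta_{S^2}+r^{-1}\lapse'+m^2\big)\geq0\quad\hbox{on }L^2(\Sigma,ds\,d\theta).
\]
The one-particle energy is $\omega=h^{1/2}$. We write $\varphi(F)=\int\varphi F\,dt\,dx$ for real $F\in\coinf(\rr\times\Sigma)$, and $F_t$ for the translate of $F$ by the time $t$.

Let $\sY_{\ell n}$ be real spherical harmonics. In each sector $h$ is a Schr\"odinger operator on the line whose potential decays exponentially with all derivatives. For $k\neq0$ let $\Psi_{b\ell}(k,s)$ and $\Psi_{c\ell}(k,s)$ be its scattering solutions at energy $k^2$, with incident waves $\e^{\ii ks}$ from $-\infty$ and $\e^{-\ii ks}$ from $+\infty$ respectively. Put $\Psi_{j\ell n}=\Psi_{j\ell}\sY_{\ell n}$, let $\cg$ be the $\ell^2$ space over the indices $(j,\ell,n)$, and set
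\[
v_F(k)_{j\ell n}=\frac1{\sqrt{2\pi}\,\ii k}\int\e^{\ii kt}\,\overline{\Psi_{j\ell n}(k,x)}\,F(t,x)\,dt\,dx,\qquad
\vartheta_\beta(k)=\Big(\frac k{1-\e^{-\beta k}}\Big)^{1/2}.
\]
The \emph{Unruh state} is the quasi-free state in which the modes issuing from each horizon are thermal at the temperature of that horizon:
\begin{equation}\label{unruh}
\mu_{\rm U}(\e^{\ii\varphi(F)})=\exp\Big(-\frac14\sum_{j,\ell,n}\int_\rr\vartheta_{\beta_j}(k)^2|v_F(k)_{j\ell n}|^2dk\Big).
\end{equation}

\subsection{Particle Hamiltonian}
On $\cK=L^2(\rr^3,d\rx)$ let $K=K_0+V_1(\rx)$, where $K_0=\frac12(\rp^2+\nu^2\rx^2)$ and $\rp=-\ii\nabla$. The position of the particle in $\Sigma$ is
\[
\iota(\rx)=\jmath(\rz),\qquad \rz:=\rx/\ab{\rx}.
\]
We assume
\[
\begin{array}{ll}
(E1)& \nu>0,\hbox{ and }V_1\in\cbinf(\rr^3)\hbox{ is real},\\
(E2)& \jmath:\BB\to\Sigma\hbox{ is a smooth embedding}.
\end{array}
\]
By a suitable choice of $\jmath$, the map $\iota$ can be made to agree with any given chart on an arbitrarily large ball. Outside that ball it keeps the particle away from the horizons. In the variable $x=\iota(\rx)$, $K$ is a Schr\"odinger operator with variable coefficients on the trap $\jmath(\BB)$. The spectral projection of $K$ on $(-\infty,n]$, which has finite rank, is denoted by $P_n$.

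\subsection{Nelson dynamics}
We use the covariant cutoff $\rho_x=\chi(\omega)\delta_x$ of \cite{GHPS1}, where
\[
(B3)\quad\chi\hbox{ is even and strictly positive on }\rr,\hbox{ and }\hat\chi\in\coinf(\rr).
\]
By finite propagation speed and ellipticity, $\rho_x\in\coinf(\Sigma)$ depends smoothly on $x$. Let $\varphi_\rho(t,x)=\int\varphi(t,x')\rho_x(x')dx'$.

Take any quasi-free Hadamard state on $\sM_+$, and let $\mathcal F$ be its Fock space. Take any $t_0$ such that the fields $\varphi_\rho(t,x)$ with $t\geq t_0$ and $x\in\jmath(\BB)$ are localized in $\sM_+$. In the interaction picture with respect to the field, \eqref{formal} becomes
\[
K+q\,\varphi_\rho(t,\iota(\rx))\quad\hbox{on }\cK\otimes\mathcal F,\qquad t\geq t_0 .
\]
Its unitary propagator $U_{\rm in}(t,t_0)$ is defined by the Dyson series in $q$, which converges on vectors with finitely many bosons.

\subsection{The Hawking effect for the Nelson model}

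\begin{theorem}\label{main}
Assume (B1), (B2), (B3), (E1), (E2) and $q\neq0$. There is a state $\mu_+$ on the algebra spanned by the observables $B\otimes\e^{\ii\varphi(F)}$, where $B\in B(\cK)$ and $F\in\coinf(\rr\times\Sigma)$ is real, with the following properties.
\begin{enumerate}
\item For every quasi-free Hadamard state on $\sM_+$ and every density matrix $\varrho$ on $\cK\otimes\mathcal F$,
\[
\lim_{t\to+\infty}\Tr\Big(\varrho\,U_{\rm in}(t,t_0)^*\big(B\otimes\e^{\ii\varphi(F_t)}\big)U_{\rm in}(t,t_0)\Big)=\mu_+\big(B\otimes\e^{\ii\varphi(F)}\big).
\]
\item The reduced density matrix of the particle converges in trace norm to a density matrix $\varrho_+$, the restriction of $\mu_+$ to $B(\cK)$.
\item In the state $\mu_+$ the radiation arriving from the horizons is thermal at the Hawking temperatures:
\[
\lim_{t\to+\infty}\mu_+\big(B\otimes\e^{\ii\varphi(F_t)}\big)=\Tr(\varrho_+B)\,\mu_{\rm U}(\e^{\ii\varphi(F)}).
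\]
\item If $\beta_b=\beta_c$, then $\mu_+$ is a KMS state of the interacting system at this inverse temperature.
\end{enumerate}
\end{theorem}

\begin{remark}
The state $\mu_+$ depends neither on the collapse nor on the initial state. Since $\varrho$ is arbitrary, the particle may have interacted with the field before $t_0$. If $Q=0$ then $\beta_b<\beta_c$, so the two baths are never in equilibrium with each other. Equal temperatures occur for $Q^2=M^2$. For $q=0$ the theorem is false.
\end{remark}

\begin{remark}
We do not treat $\Lambda=0$, where one bath has zero temperature, and we obtain no rate of convergence. The harmonic behavior of the trap at infinity is used in an essential way in Lemma \ref{noescape}.
\end{remark}

\section{The Nelson model in the Unruh representation}\label{sec3}

\subsection{The free field}
We rely on three known results about the free field.

\begin{theorem}\label{free}
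Assume (B1) and (B2).
\begin{enumerate}
\item {\rm(\cite{Dy,HV}, see also \cite[Sect.~4]{HWZ})} There is $\alpha>0$ such that the retarded solution of the Klein-Gordon equation with a source in $\coinf(\rr\times\Sigma)$ is $O(\e^{-\alpha t_*})$, together with all its derivatives, uniformly for $r_b\leq r\leq r_c$. The constants are bounded by seminorms of the source.
\item {\rm(\cite{BJ}, \cite[Sect.~4]{HWZ})} The state $\mu_{\rm U}$ extends across the future horizons to a quasi-free Hadamard state on $\sM_+$.
\item {\rm(\cite{Ve})} The GNS representations of two quasi-free Hadamard states on a globally hyperbolic space-time are quasi-equivalent on the Weyl algebra of any relatively compact open set.
\end{enumerate}
\end{theorem}

Let $\ch=L^2(\rr;\cg)$ and let $\cS\subset\ch$ be the Schwartz space. We regard $f\in\ch$ as a function of $k$ or of the dual variable $y$, with $f(y)=(2\pi)^{-1/2}\int\e^{-\ii ky}f(k)dk$. We put $f_t=\e^{\ii kt}f$, so that $f_t(y)=f(y-t)$, and $\dot f=\ii kf$. We call $f$ \emph{real} if the components of $f(y)$ are real.

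By separation of variables, $v_F(y)$ consists, up to constant factors, of the traces on the two past horizons of the advanced solution with source $F$. By Theorem \ref{free} (1) and time reflection, $F\mapsto v_F$ is continuous with values in the real part of $\cS$. By the field equation, $q\varphi_\rho(0,\jmath(z))=\varphi(F)$ for a test function $F$ depending smoothly on $z\in\BB$. Hence the corresponding vector
\begin{equation}\label{vz}
v_z(k)_{j\ell n}=\frac{q\,\chi(k)}{\sqrt{2\pi}\,\ii k}\,\overline{\Psi_{j\ell n}(k,\jmath(z))}
\end{equation}
is a smooth function of $z\in\BB$ with values in the real part of $\cS$.

Let $\vartheta$ act as $\vartheta_{\beta_j}(k)$ on the components with index $j$, and put $g_z=\vartheta v_z$. By \eqref{unruh}, the Unruh state is represented on $\Gs(\ch)$ by the vacuum, with
\[
\varphi(F)=\phi(\vartheta v_F),\qquad q\varphi_\rho(t,\jmath(z))=\phi(g_{t,z}),\qquad g_{t,z}:=(g_z)_t .
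\]
From now on $\beta_b,\beta_c\in(0,\infty)$ are arbitrary. The values \eqref{hawk} are needed only when we apply Theorem \ref{free} (2). Expanding a smooth periodic extension of $z\mapsto g_z$ in a Fourier series, we can write
\begin{equation}\label{expand}
g_z=\sum_lc_lA_l(z)f^l,
\end{equation}
where $c_l\geq0$, $\sum c_l<\infty$, the $A_l\in C^\infty(\BB)$ are real with $|A_l|\leq1$, and the family $\{f^l\}$ is bounded in $\cS$.

Let $\fR$ be the von Neumann algebra generated by the $W(\vartheta v)$ with $v\in\cS$ real. This is an Araki-Woods algebra \cite{AW}. The vacuum is cyclic and separating for it, and $\fR'$ is generated by the $W(\vartheta(-k)v)$ with $v\in\cS$ real. If $\beta_b=\beta_c$, the vacuum defines a KMS state on $\fR$. We set
\[
\cH=\cK\otimes\Gs(\ch),\qquad\fM=B(\cK)\otimes\fR .
\]

\subsection{Propagators}
A \emph{coupling} is a family $G_{t,z}\in\ch$, continuous in $(t,z)\in\rr\times\BB$, such that $\|G_{t,z}(y)\|\leq C_n\ab{y-t}^{-n}$ for all $n$. A \emph{drive} is a real function $u(t,\rx)$ with $\|u\|_1:=\int\|u(t,\cdot)\|_\infty dt<\infty$. Let $U^G_u(t,t')$ be the propagator of $K+\phi(G_{t,\rz})+u(t,\rx)$, defined by its Dyson series. It is unitary, it is a strong limit of Trotter products, and it satisfies
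\begin{gather}
\|N^{1/2}U_u^G(t,0)\psi\|\leq\|N^{1/2}\psi\|+C|t|\,\|\psi\|,\label{number}\\
W(f)^*U^G_u(t,t')W(f)=U^G_{u+u_f}(t,t'),\qquad u_f(t,\rx):=\im(f|G_{t,\rz}),\quad f\in\cS.\label{shift}
\end{gather}
We omit $G$ if $G=g$, and $u$ if $u=0$. Then $U(t,t')\in\fM$, and
\[
\e^{-\ii tH}:=\Gamma(\e^{-\ii kt})U(t,0)
\]
is a unitary group. We write $\psi_t=\e^{-\ii tH}\psi$ and $\tau_t(Y)=\e^{\ii tH}Y\e^{-\ii tH}$. The automorphisms $\tau_t$ preserve $\fM$.

Let $\cD=\bigcap_n\Dom(K_0+N)^n$, with its Fr\'echet topology. Let $\cD_0\subset\cD$ be the span of the vectors $e\otimes a^*(f^1)\cdots a^*(f^n)\Omega$, where $e$ is a Schwartz function and the $f^i\in\cS$ have compact support in $y$. This space is dense in $\cH$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For $\psi\in\cD_0$ and $t\geq0$,
\begin{equation}\label{pull}
a\psi_t=(\e^{-\ii kt}\otimes\e^{-\ii tH})a\psi-\frac\ii{\sqrt2}\int_0^t\e^{-\ii t'H}g_{-t',\rz}\,\psi_{t-t'}\,dt' .
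\end{equation}
In particular $\|(a\psi_t)(y)\|$ is bounded uniformly in $y\in\rr$ and $t\geq0$.
\item For each bounded set $\mathcal B\subset\cS$ there is $C$ such that every unit vector $\psi\in\cD_0$ satisfies $\limsup_{t\to+\infty}\sup_{f\in\mathcal B}\|\phi(f)^2\psi_t\|\leq C$.
\item $U(t,t')$ maps $\cD$ continuously into itself, with bounds which are polynomial in $|t-t'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrate $\partial_t(U^*a(f)U)=-\ii2^{-1/2}U^*(f|g_{t,\rz})U$, where $U=U(t,0)$. The bound follows since $\sup_z\|g_z(y)\|$ is integrable in $y$.

(2) By \eqref{shift}, $\tau_t(W(\lambda f))=U(t,0)^*U_{-\lambda u}(t,0)W(\lambda f_t)$ with $u=u_f(\cdot-t)$. Two derivatives at $\lambda=0$ give
\[
\|\phi(f)^2\psi_t\|\leq\|\phi(f_t)^2\psi\|+2\|u_f\|_1\|\phi(f_t)\psi\|+\|u_f\|_1^2 .
\]
It remains to note that $a(f_t)\psi$ and $a(f_t)^2\psi$ tend to $0$ uniformly for $f\in\mathcal B$.

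(3) Let $\mathsf K=K_0+N^2+1$. Give $\rx$, $\rp$ and $N$ the weight $1/2$, and field operators the weight $1/4$. A monomial of weight $w$ with coefficients in $\cbinf$ is $\mathsf K^w$-bounded. The commutator of $\mathsf K^n$ with $K+\phi(g_{t,\rz})$ is a sum of monomials of weight at most $n-1/4$. Hence $|\partial_t\|\mathsf K^nU\psi\||\leq C\|\mathsf K^{n-1/4}U\psi\|$ for $\psi\in\cD_0$, on which the Dyson series converges in $\cD$. Interpolation gives polynomial growth.
\end{proof}

\subsection{Asymptotic fields}
For a drive $u$ we define, as norm convergent time-ordered exponentials,
\[
S(u)={\rm T}\exp\Big(-\ii\int_\rr\tau_t(u(t,\rx))dt\Big),\qquad S_+(u)=S(1_{t>0}u).
\]
Then $S_+(u)=\lim_{t\to+\infty}U(t,0)^*U_u(t,0)$, and
\begin{equation}\label{Sprop}
\|S(u)-S(u')\|\leq\|u-u'\|_1,\qquad S(u(\cdot-t))=\tau_t(S(u)).
\end{equation}
By \eqref{shift}, for every coupling $G$ and every $f\in\cS$ the \emph{outgoing Weyl operator}
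\[
W^+_G(f)=\lim_{t\to+\infty}U^G(t,0)^*W(f)U^G(t,0)
\]
exists as a norm limit. For $G=g$ we have
\begin{equation}\label{out}
W^+(f)=W(f)S_+(u_f)^*,\qquad\tau_t(W^+(f))=W^+(f_t).
\end{equation}

\begin{lemma}\label{wave}
If two couplings $G$ and $G'$ agree for all $y$ larger than some constant, then $\Xi=\slim_{t\to+\infty}U^{G'}(t,0)^*U^G(t,0)$ exists and is unitary, and $W_G^+(f)=\Xi^*W^+_{G'}(f)\Xi$.
\end{lemma}

\begin{proof}
The quantity $\sup_z\|G_{t,z}-G'_{t,z}\|$ decreases rapidly as $t\to+\infty$. By \eqref{number}, Cook's argument applies to $U^{G'*}U^G$ and to its adjoint. The identity follows from the definitions.
\end{proof}

The main object of the proof is the commutant
\[
\fN=\{W^+(f):f\in\cS\}'\subset B(\cH).
\]
We write $\fN_1$ for its unit ball. Let $\cU$ be the closure of $\{u_f:f\in\cS\}$ for the norm $\|\cdot\|_1$. Its elements are the drives produced by free classical waves.

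\begin{lemma}\label{tail}
\begin{enumerate}
\item $\fN\subset\fM$, and $\tau_t(\fN)=\fN$ for all $t$.
\item For $B\in B(\cK)$ and $f\in\cS$, the weak limit points of $\tau_t(B\otimes W(f))$ as $t\to+\infty$ belong to $\fN$.
\item If $Z\in\fN$ and $u\in\cU$, then $\tau_t(S(u))^*Z\tau_t(S(u))\to Z$ strongly as $t\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the generators $W(f)$ of $\fR'$ we have $u_f=0$, hence $W^+(f)=W(f)$. Invariance follows from \eqref{out}.

(2) Let $Y=B\otimes W(f)$. Then $\|[\tau_t(Y),W^+(f')]\|=\|[Y,W^+(f'_{-t})]\|$. This tends to $0$, because $\|W^+(f'_{-t})-W(f'_{-t})\|\to0$ and $(f|f'_{-t})\to0$.

(3) By \eqref{Sprop} we may assume $u=u_f$. By \eqref{out},
\[
S_+(u_{f_t})^*ZS_+(u_{f_t})=W(f_t)^*ZW(f_t),
\]
and $\|S_+(u_{f_t})-\tau_t(S(u_f))\|\to0$. So it suffices to show that $W(f_t)^*ZW(f_t)\to Z$ strongly for every $Z\in\fM$. These operators lie in $\fM$, so it is enough to test on vectors $e\otimes\Omega$ with $\|e\|=1$. If $Z$ is a finite sum $Z_0$ of operators $B\otimes W(\vartheta v)$, the convergence holds in norm. In general choose $Y\in\fR'$ with $\|W(f)\Omega-Y\Omega\|\leq\epsilon$. The free time translates of $Y$ also lie in $\fR'$. Hence, if $\|Z_0\|\leq\|Z\|$,
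\[
\|(Z-Z_0)W(f_t)\,e\otimes\Omega\|\leq2\epsilon\|Z\|+\|Y\|\,\|(Z-Z_0)\,e\otimes\Omega\|
\]
for all $t$. Kaplansky's density theorem completes the proof.
\end{proof}

\subsection{Compactness}
For $R\geq0$ we factorize $\cH=\cH_R\otimes\Gs(1_{y<-R}\ch)$, where $\cH_R=\cK\otimes\Gs(1_{y>-R}\ch)$. The second factor carries the bosons which have passed the trap. Let $U_u^R$ be the propagator for the coupling $1_{y>-R}\,g_{t,z}$. It acts on $\cH_R$ only. Put
\[
\|\psi\|_R=\|\psi\|+\sup_{y<-R}\|(a\psi)(y)\|,\qquad\psi\in\Dom N^{1/2}.
\]

\begin{lemma}\label{local}
There is a function $\epsilon(R)$, tending to $0$ as $R\to\infty$, such that
\[
\|(U_u(t,0)-U_u^R(t,0))\psi\|\leq\epsilon(R)\|\psi\|_R
\]
for all $t\geq0$, all drives $u$ and all $\psi\in\Dom N^{1/2}$.
\end{lemma}

\begin{proof}
By Duhamel's formula the left side is at most
\[
\int_0^\infty\|\phi(1_{y<-R}\,g_{t,\rz})U_u^R(t,0)\psi\|\,dt .
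\]
For $y<-R$ we have $\|(aU_u^R\psi)(y)\|=\|(a\psi)(y)\|$. So with $\gamma(y)=\sup_z\|g_z(y)\|$ the integrand is at most
\[
\Big(\sqrt2\,\|1_{y<-R-t}\gamma\|_{L^1}+\|1_{y<-R-t}\gamma\|_{L^2}\Big)\|\psi\|_R .
\]
The function $\gamma$ decreases rapidly, which proves the lemma.
\end{proof}

Let $\cL$ be the set of contractions $Y$ on $\cH$ such that, for every $R\geq0$, there is a contraction $Y_R$ on $\cH_R$ with
\begin{equation}\label{defL}
|(\psi|(Y-Y_R\otimes1)\psi)|\leq2\epsilon(R)\|\psi\|\,\|\psi\|_R,\qquad\psi\in\Dom N^{1/2}.
\end{equation}
This set is convex and compact for the weak operator topology, with which we equip it. The space $C(\cL)$ of continuous functions on $\cL$ carries the supremum norm.

\begin{proposition}\label{compact}
\begin{enumerate}
\item If $t\geq0$ and $Y$ is a contraction on $\cH_0$, then $U(t,0)^*(Y\otimes1)U(t,0)\in\cL$. If $Z\in\fN_1$ and $u$ is a drive, then $S_+(u)^*ZS_+(u)\in\cL$.
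\item For every $\psi\in\cH$ and every $n$, the functions $Y\mapsto(P_n\psi_t|YP_n\psi_t)$, $t\geq0$, form a relatively compact subset of $C(\cL)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first claim follows from Lemma \ref{local}. For the second, let $\Xi_R=\slim U^R(t,0)^*U(t,0)$. If $f$ is supported in $y<-R$, then $W(f)$ commutes with $U^R$, so $W^+(f)=\Xi_R^*W(f)\Xi_R$ by Lemma \ref{wave}. These $W(f)$ act irreducibly on the second factor. Hence $Z=\Xi_R^*(Z_R\otimes1)\Xi_R$ for a contraction $Z_R$. By Lemma \ref{local}, the operator $\Xi_RS_+(u)=\slim U^R(t,0)^*U_u(t,0)$ differs on $\psi$ by at most $\epsilon(R)\|\psi\|_R$ from the unitary $\lim U^R(t,0)^*U^R_u(t,0)$, which acts on $\cH_R$. This gives \eqref{defL}.

(2) By density we may assume $\psi\in\cD_0$. Let $\varrho_{t,R}$ be the reduced density matrix of $P_n\psi_t$ on $\cH_R$. Apply \eqref{defL} to $P_n\psi_t$, using Lemma \ref{basic} (1), and also to the vectors in $\cH_R\otimes\Omega$. We get
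\[
\big|(P_n\psi_t|YP_n\psi_t)-\Tr\big((\varrho_{t,R}\otimes|\Omega)(\Omega|)\,Y\big)\big|\leq C\epsilon(R),\qquad Y\in\cL,\ t\geq0 .
\]
It remains to show that $\{\varrho_{t,R}\}_{t\geq0}$ is relatively compact in trace norm. By continuity in $t$, only large $t$ matter. For these the first term in \eqref{pull} is supported in $y<-R$. So for every projection $p\leq1_{y>-R}$ on $\ch$,
\[
\|d\Gamma(p)^{1/2}\psi_t\|\leq\|\psi\|\int_0^\infty\sup_z\|p\,g_{-t',z}\|\,dt' .
\]
The right side is finite for $p=1_{y>-R}$. It tends to $0$ for $p=1_{y>-R}-p_i$, where the $p_i$ are finite rank projections increasing to $1_{y>-R}$, by compactness of $\BB$ and dominated convergence. Thus the $\varrho_{t,R}$ are concentrated, up to a uniformly small error, on a finite-dimensional subspace.
\end{proof}

\section{The Hawking effect}\label{sec4}

\subsection{Proof of Theorem \ref{main}}
Fix a free ultrafilter on $\mathbb N$. For a bounded continuous function $\gamma(t)$ let $\fm(\gamma)$ be the limit of $n^{-1}\int_0^n\gamma(t)dt$ along it. This mean is translation invariant. The theorem rests on two propositions.

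\begin{proposition}\label{tight}
For every $\psi\in\cH$ we have $\lim_{n\to\infty}\fm(\|(1-P_n)\psi_t\|^2)=0$.
\end{proposition}

\begin{proposition}\label{trivial}
$\fN=\cc1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a unit vector $\psi\in\cD_0$ and put $\mu(Y)=\fm((\psi_t|Y\psi_t))$. This is a $\tau$-invariant state on $B(\cH)$. By Propositions \ref{compact} (2) and \ref{tight}, it is continuous on $\cL$.

Let $Y=B\otimes W(f)$ with $\|B\|\leq1$, where $f\in\cS$ has compact support in $y$. For large $t$ we have $\tau_t(Y)=U(t,0)^*(B\otimes W(f_t))U(t,0)\in\cL$. By Lemma \ref{tail} (2) and Proposition \ref{trivial}, each weak limit point of $\tau_t(Y)$ is a scalar $c$. By continuity and invariance of $\mu$ we get $c=\mu(Y)$. Therefore
\begin{equation}\label{conv}
\tau_t(B\otimes W(f))\to\mu(B\otimes W(f))1\quad\hbox{weakly as }t\to+\infty .
\end{equation}
By Lemma \ref{basic} (1), $\sup_{t\geq0}\|\phi(f)\psi'_t\|\leq C_{\psi'}(\|f\|_{L^1(dy)}+\|f\|)$ for $\psi'\in\cD_0$. So \eqref{conv} extends to all $f\in\cS$. We set $\mu_+(B\otimes\e^{\ii\varphi(F)})=\mu(B\otimes W(\vartheta v_F))$.

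(1) Increasing $t_0$ and changing $\varrho$, we may assume that all the fields involved are localized in the part $t_*>2$ of the static region. The past of this set does not cross the future horizons. So by the time-slice property these fields belong to the Weyl algebra of the relatively compact set
\[
\{1<t_*<2,\ r_b-\delta/2<r<r_c+\delta/2\}.
\]
By Theorem \ref{free} (2) and (3), their representation on $\mathcal F$ is quasi-equivalent to their representation in the GNS space of the Unruh state. The latter and the representation on $\Gs(\ch)$ are multiples of one Fock representation, namely the one over the closed span of the corresponding one-particle vectors. So the von Neumann algebras generated by these fields on $\mathcal F$ and on $\Gs(\ch)$ are isomorphic.

Tensored with $B(\cK)$, the isomorphism is normal. By the Trotter formula it maps $U_{\rm in}(t,t_0)$ to $U(t,t_0)$. Hence the expression in (1) equals $\Tr(\varrho'\tau_t(B\otimes W(\vartheta v_F)))$ for a density matrix $\varrho'$ on $\cH$, and we apply \eqref{conv}.

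(2) The unit ball of $B(\cK)$ lies in $\cL$, so $\mu$ is normal on $B(\cK)$. Weak convergence of density matrices to a density matrix implies convergence in trace norm.

(3) From $\partial_\lambda W(\lambda f)=\ii2^{-1/2}\big(a^*(f)W(\lambda f)+W(\lambda f)a(f)\big)-\frac\lambda2\|f\|^2W(\lambda f)$ we obtain
\[
\big|(\psi_{t'}|B\otimes W(f)\psi_{t'})-\e^{-\|f\|^2/4}(\psi_{t'}|B\psi_{t'})\big|\leq\sqrt2\,\|B\|\,\|a(f)\psi_{t'}\| .
\]
Replace $f$ by $f_t$, with $f=\vartheta v_F$. By \eqref{pull},
\[
\limsup_{t'\to\infty}\|a(f_t)\psi_{t'}\|\leq\int_t^\infty\sup_z|(f_{t''}|g_z)|\,dt'',
\]
which tends to $0$ as $t\to+\infty$.

(4) In this case $(\fM,\tau)$ has a normal KMS state $\mu_\beta$, as we recall in Subsection \ref{equal}. Applying $\mu_\beta$ to \eqref{conv} shows that it agrees with $\mu_+$.
\end{proof}

\subsection{Proof of Proposition \ref{tight}}
Define $\Pi_n$ by $(\psi|\Pi_n\psi)=\fm(\|P_n\psi_t\|^2)$. These operators are $\tau$-invariant and increase to a $\tau$-invariant operator $\Pi\leq1$. All of them lie in $\cL$. We have to show that $\Pi=1$.

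\begin{lemma}\label{noescape}
There is $c>0$ such that $\Pi\geq c$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{tight}]
Let $\|\psi\|=1$ and $\mu(Y)=\fm((\psi_t|Y\psi_t))$. Let $\pi$ be the GNS representation of $\mu$, with cyclic vector $\xi$, and let $V_t$ be the unitaries which implement $\tau_t$ and fix $\xi$. Put $E=\sup_n\pi(P_n)$ and $\xi_0=E\xi$. Then $\kappa:=\|\xi_0\|^2=(\psi|\Pi\psi)$. By Proposition \ref{compact} (2), the functional
\[
\mu_0(Y)=(\xi_0|\pi(Y)\xi_0)=\lim_n\mu(P_nYP_n)
\]
is continuous on $\cL$.

For $t\geq0$ the operators $\tau_t(1-P_n)\in\cL$ tend weakly to $0$. Hence the projection $E_t=V_tEV_t^*$ fixes $\xi_0$. Since $V_t\xi_0=E_t\xi$, we get $(\xi_0|V_t\xi_0)=(\xi_0|\xi)=\kappa$, that is, $V_t\xi_0=\xi_0$. So $\mu_0$ is invariant. By continuity on $\cL$, $\mu_0(\Pi_n)=\mu_0(P_n)$, and then $\mu_0(\Pi)=\kappa$. This means $\pi(1-\Pi)\xi_0=0$. Using the invariance of $\Pi$ and Lemma \ref{noescape},
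\[
1-\kappa=\mu(1-\Pi)=\big(\xi-\xi_0\big|\pi(1-\Pi)(\xi-\xi_0)\big)\leq(1-c)(1-\kappa).
\]
Thus $\kappa=1$.
\end{proof}

For the proof of Lemma \ref{noescape} we need to know that a source on a curve radiates.

\begin{lemma}\label{radiate}
Let $\sigma$ be a finite complex measure supported on a smooth embedded closed curve in $\Sigma$. If $\int\Psi_{j\ell n}(\nu,x)d\sigma(x)=0$ for all $j,\ell,n$, then $\sigma=0$.
\end{lemma}

\begin{proof}
Choose $I=(s_1,s_2)$ such that $I\times S^2$ contains the curve and $\nu^2$ is not a Dirichlet eigenvalue of $h$ on $I\times S^2$. For fixed $s_1$ the last condition excludes only countably many $s_2$. Since $H^2$ embeds in the continuous functions, the Dirichlet problem $(h-\nu^2)w=\sigma$ has a solution $w\in L^2$.

The functions $\Psi_{b\ell}(\nu,\cdot)$ and $\Psi_{c\ell}(\nu,\cdot)$ span the solutions $\Psi$ of the radial equation. So Green's formula gives $w_{\ell n}'(s_2)\Psi(s_2)=w_{\ell n}'(s_1)\Psi(s_1)$ for all such $\Psi$. The pair $(\Psi(s_1),\Psi(s_2))$ is arbitrary. Hence each component $w_{\ell n}$ has zero Cauchy data at both ends, and $w$ vanishes near the boundary. The coefficients of $h$ are analytic, so $w$ is analytic on the complement of the curve, which is connected. Therefore $w=0$ almost everywhere, and $\sigma=0$.
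\end{proof}

\begin{proof}[Proof of Lemma \ref{noescape}]
Suppose that there are unit vectors $\psi^n\in\cD_0$ with $(\psi^n|\Pi\psi^n)<1/n$.

{\bf (Step 1) Averaged states.} By \eqref{pull}, the energy $\mathcal E_n(t)=(\psi^n_t|(K+\phi(g_\rz))\psi_t^n)$ is bounded below for $t\geq0$. Its derivative is $\mathcal E_n'(t)=(\psi_t^n|\phi(\dot g_\rz)\psi_t^n)$. By Lemma \ref{basic} (2) we can choose $T_n\geq n$ such that, for $t\geq T_n$ and all $l$,
\begin{equation}\label{choice}
\|\phi(f^l)^2\psi_t^n\|\leq C,\qquad\|a(\dot g_{t,\rz})\psi^n\|\leq1/n,
\end{equation}
with $C$ independent of $n$. Next choose $T_n'\geq T_n+n$, and let $\mu_n$ be the average of the states $(\psi^n_t|\cdot\,\psi^n_t)$ over $[T_n,T_n']$. We can take $T_n'$ so large that $\mu_n(P_n)\leq2/n$ and that the average of $\mathcal E_n'$ over this interval is at least $-1/n$. Then, as $n\to\infty$,
\begin{equation}\label{escape}
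\mu_n(B)\to0\ \hbox{ for compact }B\in B(\cK),\qquad\|\mu_n\circ\tau_t-\mu_n\|\to0\ \hbox{ for all }t.
\end{equation}

{\bf (Step 2) The classical limit.} Let $\Sph=\{\nu^2\rx^2+\rp^2=1\}\subset\rr^6$, and let $\Phi_t$ be the flow of the oscillator. For $\sigma\in C^\infty(\Sph)$, extend $\sigma$ homogeneously of degree $0$, and multiply by a fixed function of $\nu^2\rx^2+\rp^2$ which vanishes near $0$ and equals $1$ near infinity. Let $\Op(\sigma)$ be the Weyl quantization of the result. The derivatives of this symbol vanish at infinity, so the Weyl calculus gives the following facts.
\begin{itemize}
\item[(a)] Modulo compact operators, $\Op$ is a unital $*$-homomorphism, and $\Op(\sigma)$ commutes with all functions of $\rx$ in $\cbinf$.
\item[(b)] If $A\in C^\infty(\BB)$ and $\zeta\in C^\infty(\Sph)$ vanishes near $\{\rx=0\}$, then the operator $A(\rz)\Op(\zeta)-\Op(\zeta A(\rx/|\rx|))$ is compact.
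\item[(c)] $\e^{\ii tK_0}\Op(\sigma)\e^{-\ii tK_0}=\Op(\sigma\circ\Phi_t)$.
\end{itemize}
By (a) and \eqref{escape}, along a subsequence $\mu_n(\Op(\sigma))\to\int\sigma\,d\fn$ for a probability measure $\fn$ on $\Sph$. By (c), for $t\geq0$,
\[
\tau_t(\Op(\sigma))-\Op(\sigma\circ\Phi_t)=\ii\int_0^t\tau_{t'}\big([V_1+\phi(g_\rz),\Op(\sigma\circ\Phi_{t-t'})]\big)dt' .
\]
By \eqref{expand} and (a), the commutator equals $B_*+\sum_lc_lB_l\phi(f^l)$, where $B_*$ and the $B_l$ are uniformly bounded compact operators on $\cK$. We have
\[
\|B_l\phi(f^l)\psi\|^2\leq\|\phi(f^l)^2\psi\|\,\|B_l^*B_l\psi\|.
\]
So \eqref{choice}, \eqref{escape} and dominated convergence give
\[
\mu_n\big(|\tau_t(\Op(\sigma))-\Op(\sigma\circ\Phi_t)|^2\big)\to0 .
\]
In particular $\fn$ is invariant under $\Phi_t$. Each orbit meets $\{\rx=0\}$ at isolated times only, so $\fn(\{\rx=0\})=0$.

For a point of $\Sph$ let $\rx_t$ be its trajectory, and put $z_t=\rx_t/|\rx_t|$. We use (b) with $\zeta$ increasing to the indicator function of $\{\rx\neq0\}$, and the Cauchy-Schwarz inequality. This gives, for real $A,A'\in C^\infty(\BB)$ and $t\geq0$,
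\begin{equation}\label{classical}
\mu_n\big(\tau_t(A(\rz))A'(\rz)\big)\to\int A(z_t)A'(z_0)\,d\fn .
\end{equation}

{\bf (Step 3) The radiated power.} By \eqref{pull}, \eqref{expand} and \eqref{choice}, for $t\geq T_n$ the power $\mathcal E_n'(t)$ equals, up to an error $O(1/n)$,
\[
\im\int_0^tdt'\sum_{l,l'}c_lc_{l'}(\dot f^l_{t'}|f^{l'})\,\big(\psi^n_{t-t'}\big|\tau_{t'}(A_l(\rz))A_{l'}(\rz)\psi^n_{t-t'}\big).
\]
The scalar products $(\dot f^l_{t'}|f^{l'})$ decrease rapidly in $t'$, uniformly in $l$ and $l'$. We average over $[T_n,T_n']$ and let $n\to\infty$. By \eqref{escape} and \eqref{classical},
\begin{equation}\label{power}
0\leq\int d\fn\int_0^\infty\im(\dot g_{t,z_t}|g_{0,z_0})\,dt .
\end{equation}
The even part of $k\vartheta_\beta(k)^2$ is $k^2/2$ for every $\beta$, and the $v_z$ are real. Therefore
\[
\im(\dot g_{t,z}|g_{t',z'})=-\tfrac12(\dot v_{t,z}|\dot v_{t',z'}),
\]
which is symmetric under the exchange of $(t,z)$ and $(t',z')$. The path $z_t$ has period $T=2\pi/\nu$. Using the invariance of $\fn$ to average over a period, we find that the right side of \eqref{power} equals
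\[
-\frac1{4T}\int d\fn\int_0^T\|J(y)\|^2dy,\qquad J(y):=\int_\rr\dot v_{t,z_t}(y)\,dt .
\]
Hence $J=0$ for $\fn$-almost every orbit.

{\bf (Step 4) Contradiction.} Take such an orbit. The Fourier coefficient of $J$ at the frequency $\nu$ is a non-zero multiple of $\int_0^T\e^{\ii\nu t}v_{z_t}(k)dt$ at $k=\nu$. Since $q\chi(\nu)\neq0$, \eqref{vz} shows that the measure $\int_0^T\e^{-\ii\nu t}\delta_{\jmath(z_t)}dt$ satisfies the hypothesis of Lemma \ref{radiate}. Indeed it is supported on the image of a great circle. So this measure vanishes, and hence $\int_0^T\e^{-\ii\nu t}z_tdt=0$. But $\rx_t=\re(b\,\e^{-\ii\nu t})$ for some $b\in\cc^3$, and
\[
\re\int_0^T\e^{-\ii\nu t}\,b\cdot z_t\,dt=\int_0^T|\rx_t|\,dt>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{trivial} for equal temperatures}\label{equal}
The following statement holds for all temperatures. It is proved in Appendix \ref{app}.

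\begin{proposition}\label{rigid}
If $Z\in\fN$ commutes with $S(u_f)$ for all $f\in\cS$, then $Z$ is a scalar.
\end{proposition}

Let $\beta_b=\beta_c=\beta$. We use \cite[Theorem 5.5]{DJP1}, which says the following. Let $\Omega_0$ represent a faithful $\beta$-KMS state of a $W^*$-dynamical system in standard form, with Liouvillean $L_0$ and modular conjugation $J$. Let $I$ be selfadjoint and affiliated with the algebra. Suppose that $L_0+I$ and $L_0+I-JIJ$ are essentially selfadjoint on the intersections of the domains, and that $\Omega_0\in\Dom\e^{-\beta I/2}$. Then the dynamics generated by $L_0+I$ has a faithful normal $\beta$-KMS state.

We apply this to the uncoupled dynamics on $\fM$ and to $I=\phi(g_\rz)$. The operator $L_0$ commutes with $N$, while $I$ and $JIJ$ are $N^{1/2}$-bounded and change $N$ by one. So essential selfadjointness follows from Carleman's criterion for Jacobi matrices. Moreover $\|\e^{-\beta I/2}\Omega_0\|^2\leq\sup_z\e^{\beta^2\|g_z\|^2/4}$. Thus $(\fM,\tau)$ has a faithful normal KMS state $\mu_\beta$. The norm $\|Y\|_\beta=\mu_\beta(Y^*Y)^{1/2}$ is $\tau$-invariant, and it defines the strong topology on bounded subsets of $\fM$.

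Since $\|\tau_t(1-P_n)\|_\beta=\|1-P_n\|_\beta\to0$, we have $\sup_t\|(1-P_n)\psi_t\|\to0$ for every $\psi\in\cH$. Also $\fN_1\subset\cL$. So by Proposition \ref{compact} (2), polarization and density, the orbit $\{\eta\circ\tau_t\}_{t\geq0}$ of any normal functional $\eta$ on $\fN$ is relatively compact in norm. The maps $\eta\mapsto\eta\circ\tau_t$ are isometries, so there are $t_n\to\infty$ with $\eta\circ\tau_{t_n}\to\eta$.

Let $Z\in\fN$ and take $\eta=\mu_\beta(Z^*\,\cdot)$. Then $\mu_\beta(Z^*\tau_{t_n}(Z))\to\|Z\|_\beta^2$, and hence $\tau_{\pm t_n}(Z)\to Z$ strongly. For $S=S(u_f)$, invariance of the norm gives
\[
\|S^*ZS-Z\|_\beta\leq\|(Z-\tau_{-t}(Z))S\|_\beta+\|\tau_t(S)^*Z\tau_t(S)-Z\|_\beta+\|Z-\tau_t(Z)\|_\beta .
\]
Along $t=t_n$ all three terms tend to $0$, the second one by Lemma \ref{tail} (3). So $Z$ commutes with $S(u_f)$, and it is a scalar by Proposition \ref{rigid}. \qed

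\subsection{Proof of Proposition \ref{trivial} for unequal temperatures}
Let $\beta=\min(\beta_b,\beta_c)$. Let $\varsigma$ act on the components with index $j$ as
\[
\varsigma_j(k)=\big(\vartheta_\beta(k)^2-\vartheta_{\beta_j}(k)^2\big)^{1/2}.
\]
This is an even Schwartz function, since $\vartheta_\beta^2=\frac k2+\frac k2\coth\frac{\beta k}2$. So the vectors $g'_{t,z}=\varsigma v_{t,z}$ are real. Identify a second copy of $\Gs(\ch)$ with a Gaussian space $L^2(\PP)$ on which the fields $\phi(f)$ with $f$ real are multiplication operators. For $y_0<y_1<\infty$ define the random drive
\[
\xi_{y_0,y_1}(t,\rx)=\phi\big(1_{y_0<y<y_1}\,g'_{t,\rz}\big).
\]

\begin{lemma}\label{noise}
\begin{enumerate}
\item Almost surely $\xi_{y_0,y_1}\in\cU$. Moreover
\[
\delta(y_0):=\sup_{y_1}\EE\,\|1_{t<0}\,\xi_{y_0,y_1}\|_1\to0\quad\hbox{as }y_0\to+\infty .
\]
\item Let $Z\in\fN_1$ and fix $y_0$. Every weak limit point, as $y_1\to\infty$, of
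\[
Z_{y_1}:=\EE\big[S_+(\xi_{y_0,y_1})^*ZS_+(\xi_{y_0,y_1})\big]
\]
is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\eta_i)$ be a real orthonormal basis of $1_{y_0<y<y_1}\ch$. Then
\[
\xi_{y_0,y_1}=\sum_i\phi(\eta_i)\,(\eta_i|g'_{t,\rz}).
\]
Since $z\mapsto g'_z\in\cS$ is smooth, the series converges in mean square in the Hilbert space $L^2(\rr,\ab t^2dt;H^2(\BB))$, whose norm dominates $\|\cdot\|_1$. For real $\eta$ with compact support we have $(\eta|g'_{t,\rz})=u_f(t,\rx)$, where
\[
f=-\ii\,\frac{2\vartheta(k)\varsigma(k)}{\vartheta(k)^2+\vartheta(-k)^2}\,\eta\in\cS .
\]
This holds because the even part of $2\vartheta(k)^2/(\vartheta(k)^2+\vartheta(-k)^2)$ is $1$. So $\xi_{y_0,y_1}\in\cU$ almost surely. By the Sobolev inequality,
\[
\delta(y_0)\leq C\int_{-\infty}^0\|1_{y>y_0}\,g'_{t,\cdot}\|_{H^2(\BB;\ch)}\,dt,
\]
which tends to $0$.

(2) We work on $\cH\otimes L^2(\PP)=\cK\otimes\Gs(\ch\oplus\ch)$, with the couplings
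\[
G(y_0,y_1)=g\oplus1_{y_0<y<y_1}\,g',\qquad-\infty\leq y_0<y_1\leq\infty .
\]
Consider first $G(-\infty,\infty)=g\oplus g'$. On the components with index $j$, let $O(k)$ be the $2\times2$ rotation with first column $(\vartheta_{\beta_j}/\vartheta_\beta,\,\varsigma_j/\vartheta_\beta)$. Its entries are in $\cbinf$, so $O$ is unitary and preserves $\cS\oplus\cS$. It maps $\vartheta_\beta v_{t,z}\oplus0$ to $g_{t,z}\oplus g'_{t,z}$. Thus $\Gamma(O)$ identifies this system with the model in which both temperatures are $1/\beta$, together with a decoupled field. By Subsection \ref{equal}, its outgoing Weyl operators act irreducibly. By Lemma \ref{wave}, the same is true for $G(y_0,\infty)$.

For finite $y_0$ and $y_1$, the propagator of $G(y_0,y_1)$ is the direct integral of the $U_{\xi_{y_0,y_1}}$. So the unitary $\Xi$ of Lemma \ref{wave}, for the pair $G(y_0,y_1)$ and $g\oplus0$, is the direct integral of the $S_+(\xi_{y_0,y_1})$. The operator $Z\otimes1$ commutes with the outgoing Weyl operators $W^+(f)\otimes W(f')$ of $g\oplus0$. Hence $\tilde Z_{y_1}=\Xi^*(Z\otimes1)\Xi$ commutes with those of $G(y_0,y_1)$.

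As $y_1\to\infty$, the outgoing Weyl operators of $G(y_0,y_1)$ converge strongly to those of $G(y_0,\infty)$. Indeed the propagators converge strongly for each finite time, and by \eqref{shift} the norm limit defining $W_G^+(f)$ is uniform in $y_1$. So every weak limit point of $\tilde Z_{y_1}$ commutes with an irreducible family, and is a scalar. Finally, $Z_{y_1}$ is the compression of $\tilde Z_{y_1}$ to $\cH\otimes\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trivial}]
Let $Z\in\fN_1$, and let $\psi,\psi'\in\cH$ be unit vectors. Put
\[
\gamma_n(t)=\|(1-P_n)\psi_t\|^2+\|(1-P_n)\psi'_t\|^2 .
\]
By Proposition \ref{tight} there are $n_i$ with $\fm(\gamma_{n_i})\leq4^{-i}$. Then $\fm(\sum_{i\leq l}2^i\gamma_{n_i})\leq1$ for each $l$. So there are times $t_l\geq l$ with $\gamma_{n_i}(t_l)\leq2^{1-i}$ for all $i\leq l$. By Proposition \ref{compact} (2), after passing to a subsequence,
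\[
(\psi_{t_l}|\cdot\,\psi_{t_l})\to\eta,\qquad(\psi'_{t_l}|\cdot\,\psi'_{t_l})\to\eta'\quad\hbox{in }C(\cL).
\]
We may also assume that $\tau_{-t_l}(Z)$ converges weakly to some $\hat Z\in\fN_1$.

For $u\in\cU$, Lemma \ref{tail} (3) gives
\[
(\psi|Z\psi)=\lim_l\big(\psi_{t_l}\big|S(u)^*\tau_{-t_l}(Z)S(u)\psi_{t_l}\big).
\]
We replace $S(u)$ by $S_+(u)$, using \eqref{Sprop}, and apply Proposition \ref{compact} (1). This yields
\[
\big|(\psi|Z\psi)-\eta\big(S_+(u)^*\hat ZS_+(u)\big)\big|\leq2\|1_{t<0}\,u\|_1 .
\]
Take $u=\xi_{y_0,y_1}$ and average. Since $\eta$ is a uniform limit of vector states on $\cL$, it commutes with the expectation. Hence
\[
|(\psi|Z\psi)-\eta(\hat Z_{y_1})|\leq2\delta(y_0),
\]
where $\hat Z_{y_1}\in\cL$ is defined as in Lemma \ref{noise} (2). The same inequality holds for $\psi'$ and $\eta'$. Along a sequence $y_1\to\infty$, $\hat Z_{y_1}$ converges weakly to a scalar, on which $\eta$ and $\eta'$ agree. Therefore
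\[
|(\psi|Z\psi)-(\psi'|Z\psi')|\leq4\delta(y_0).
\]
Letting $y_0\to\infty$, we see that $Z$ has the same expectation in all unit vectors. So $Z$ is a scalar.
\end{proof}

\appendix
\section{Proof of Proposition \ref{rigid}}\label{app}

Let $\cW$ be the space of smooth complex functions $w(t,\rx)$ with the following property: for each multi-index $\alpha$ there is $M_\alpha$ such that $\ab t^n\ab\rx^{-M_\alpha}\partial^\alpha w$ is bounded for all $n$. Convergence in $\cW$ means uniform convergence of these functions, with $M_\alpha$ fixed. For $w_1,\dots,w_n\in\cW$ put
\[
D(w_1,\dots,w_n)=\int{\rm T}\big[\tau_{t_1}(w_1(t_1,\rx))\cdots\tau_{t_n}(w_n(t_n,\rx))\big]dt_1\cdots dt_n,
\]
where ${\rm T}$ places later times to the left. By Lemma \ref{basic} (3), this operator and its formal adjoint $D^*$ are defined on $\cD$. They are symmetric in the $w_i$ and depend continuously on them.

We say that $Z$ \emph{commutes} with $D$ if $(Z^*\psi|D\psi')=(D^*\psi|Z\psi')$ for all $\psi,\psi'\in\cD$. This property passes to limits in which $D\psi$ and $D^*\psi$ converge in $\cH$ for all $\psi\in\cD$.

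\medskip

{\bf (Step 1)} We first show that two oscillating drives act like a single slow one.

\begin{lemma}\label{mix}
Let $\Theta(t,\rx)=\epsilon t+\Theta_0(\rx)$, with $\epsilon\in\rr$ and $\Theta_0\in\cbinf$ real. Let $\sa_\lambda^\pm\to\sa^\pm$ in $\cW$ as $\lambda\to+\infty$. Suppose that $|\nabla\Theta_0|\geq c\ab\rx^{-3}$ on the supports of the $\sa^\pm_\lambda$, for some $c>0$. Then for $w_3,\dots,w_n\in\cW$ and $\psi\in\cD$,
\[
D\big(\lambda\e^{\ii\lambda\Theta}\sa_\lambda^+,\,\lambda\e^{-\ii\lambda\Theta}\sa_\lambda^-,\,w_3,\dots,w_n\big)\psi\to-4\ii\,D\Big(\frac{\sa^+\sa^-}{|\nabla\Theta_0|^2},w_3,\dots,w_n\Big)\psi
\]
in $\cH$. The same holds for the formal adjoints.
\end{lemma}

\begin{proof}
Call the first two arguments $w_+$ and $w_-$. Let $e_3,\dots,e_n$ be commuting formal variables with $e_i^2=0$, and put
\[
L=\ii\partial_t-K-\phi(g_{t,\rz})-\sum_{i\geq3}e_iw_i .
\]
By Lemma \ref{basic} (3), the equation $L\psi=\psi'$ with a rapidly decreasing $\cD$-valued source has a retarded solution. This solution is polynomially bounded in $\cD$ and depends continuously on the source.

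Let $\psi_0$ solve $L\psi_0=0$ with $U(0,t)\psi_0(t)\to\psi$ as $t\to-\infty$. All time derivatives of $\psi_0$ are polynomially bounded in $\cD$. Let $\psi_\pm$ and $\psi_2$ be the retarded solutions of
\[
L\psi_\pm=w_\pm\psi_0,\qquad L\psi_2=w_+\psi_-+w_-\psi_+ .
\]
Then $(-\ii)^nD(w_+,w_-,w_3,\dots,w_n)\psi$ is the coefficient of $e_3\cdots e_n$ in the limit of $U(0,t)\psi_2(t)$ as $t\to+\infty$.

With $b=|\nabla\Theta_0|^2$ we have
\[
\e^{\mp\ii\lambda\Theta}L\,\e^{\pm\ii\lambda\Theta}=-\tfrac12\lambda^2b+\lambda L_\pm+L,
\]
where $L_\pm$ is a first order differential operator in $\rx$ with coefficients in $\cbinf$. Define
\[
c_0^\pm=0,\qquad c_1^\pm=-2b^{-1}\sa_\lambda^\pm\psi_0,\qquad c^\pm_{i+2}=2b^{-1}\big(L_\pm c^\pm_{i+1}+Lc_i^\pm\big).
\]
These are Schwartz functions of $t$ with values in $\cD$, bounded uniformly in $\lambda$. The function $\e^{\pm\ii\lambda\Theta}\sum_{i\leq l}\lambda^{-i}c_i^\pm$ solves the equation for $\psi_\pm$ up to an error $\e^{\pm\ii\lambda\Theta}O(\lambda^{1-l})$. In a given seminorm of $\cD$, the oscillating factors cost only a fixed power of $\lambda$. Taking $l$ large, we conclude that
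\[
w_+\psi_-+w_-\psi_+=-4b^{-1}\sa_\lambda^+\sa^-_\lambda\psi_0+O(\lambda^{-1})
\]
in every seminorm of rapidly decreasing $\cD$-valued functions.

So $\psi_2$ converges to the retarded solution with source $-4b^{-1}\sa^+\sa^-\psi_0$. For this solution the coefficient of $e_3\cdots e_n$ is $(-\ii)^{n-1}D(-4b^{-1}\sa^+\sa^-,w_3,\dots,w_n)\psi$, which proves the claim. For the adjoints we use advanced solutions instead.
\end{proof}

Let $Z$ be as in Proposition \ref{rigid}. We regard $s$ and $\theta$ as functions of $\rx$ through $\iota$. The smallest singular value of the derivative of $\rx\mapsto\rz$ is $\ab\rx^{-3}$. So a smooth function on $\Sigma$, restricted to a compact set where it has no critical point, satisfies the lower bound required of $\Theta_0$ in Lemma \ref{mix}.

\medskip

{\bf (Step 2)} We construct radial waves of high frequency. We expand $S(\lambda u_f)$ in powers of $\lambda$ and polarize. This shows that $Z$ commutes with $D(w_1,\dots,w_n)$ whenever the $w_i$ lie in the complex span $\cW_0$ of the $u_f$. The space $\cW_0$ is closed under conjugation and contains the functions $(g_{t,\rz}|f)$, $f\in\cS$.

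For $k>0$ we have
\[
\Psi_{b\ell}=T_\ell(k)\,\e^{\ii ks}m_\ell^+(k,s),\qquad\Psi_{c\ell}=T_\ell(k)\,\e^{-\ii ks}m_\ell^-(k,s),
\]
where the transmission coefficient $T_\ell$ is smooth and does not vanish. The Volterra equation for the Jost solutions shows that $m^\pm_\ell-1$ and all its derivatives are $O(k^{-1})$ as $k\to\infty$, locally uniformly in $s$.

Let $\sa(t)=\int\e^{-\ii kt}\hat\sa(k)dk$ with $\hat\sa\in\coinf(\rr)$. The factors $q$, $\chi$, $\vartheta$ and $T_\ell$ do not vanish. So by \eqref{vz}, for large $\lambda$ the space $\cW_0$ contains
\[
\sY_{\ell n}(\theta)\int\e^{-\ii k(t\mp s)}m_\ell^\pm(k,s)\,\hat\sa(k-\lambda)\,dk=\e^{-\ii\lambda(t\mp s)}\sa_\lambda(t,\rx).
\]
Here $\sa_\lambda\to\sa(t\mp s)\sY_{\ell n}(\theta)$ in $\cW$.

\medskip

{\bf (Step 3)} We mix four waves. In $D(w_1,w_2,w_3,w_4)$ take for $(w_1,w_2)$ a wave from Step 2 with phase $t-s$ and the conjugate of another such wave. Take for $(w_3,w_4)$ a similar pair with phase $t+s$. We multiply each wave by its frequency and apply Lemma \ref{mix} to the first pair, then to the second. With $b=|\nabla_\rx s|^2$, we find that $Z$ commutes with
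\begin{equation}\label{two}
D\big(b^{-1}F_1(t-s,\theta),\ b^{-1}F_2(t+s,\theta)\big),
\end{equation}
where $F_1$ and $F_2$ are any products of the form $\sa\sY_{\ell n}\,\overline{\sa'\sY_{\ell'n'}}$. Such products span a dense subspace of the Schwartz space on $\rr\times S^2$. So $Z$ commutes with \eqref{two} for all Schwartz functions $F_1$ and $F_2$.

Now take $F_1=\lambda\e^{\ii\lambda\theta_1}F_1'$ and $F_2=\lambda\e^{-\ii\lambda\theta_1}F_2'$. Here $F_1',F_2'\in\coinf(\rr\times S^2)$, and $\theta_1$ is a smooth real function on $S^2$ without critical points on their supports. A third application of Lemma \ref{mix} shows that $Z$ commutes with $D(w)=\int\tau_t(w(t,\rx))dt$, where
\[
w=\frac{F_1'(t-s,\theta)\,F_2'(t+s,\theta)}{b^2\,|\nabla_\rx\theta_1|^2}.
\]
The functions $t-s$, $t+s$ and $\theta$ are coordinates on $\rr\times\Sigma$. So by a partition of unity and the Stone-Weierstrass theorem, every $w\in\coinf(\rr\times\rr^3)$ is a uniform limit of linear combinations of these functions, supported in a fixed compact set. Hence $Z$ commutes with $D(w)$ for all such $w$. Concentrating $w$ near a time $t$ and taking weak closures, we obtain
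\begin{equation}\label{position}
[Z,\tau_t(A(\rx))]=0\qquad\hbox{for all }t\in\rr,\ A\in L^\infty(\rr^3).
\end{equation}

\medskip

{\bf (Step 4)} By \eqref{position}, $Z$ commutes with $S_+(u_f)$. Since $Z\in\fN$, it then commutes with $W(f)=W^+(f)S_+(u_f)$ for all $f\in\cS$. So $Z$ acts on $\cK$ only, and by \eqref{position} at $t=0$ it is multiplication by a function $Z(\rx)$.

Finally we differentiate \eqref{position} at $t=0$ for $A\in\coinf(\rr^3)$, as a form on $\cD$. This shows that $Z$ commutes with $[K,A]$, that is,
\[
\int Z\,{\rm div}\big(\bar e\,e'\,\nabla A\big)\,d\rx=0\qquad\hbox{for all }e,e'\in\coinf(\rr^3).
\]
Hence $\nabla Z=0$ in the sense of distributions, and $Z$ is a scalar. \qed

\begin{thebibliography}{GHPS3}

\bibitem[AW]{AW} H. Araki, E. J. Woods, Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas, J. Math. Phys. 4 (1963).

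\bibitem[BFS]{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal, Return to equilibrium, J. Math. Phys. 41 (2000).

\bibitem[Ba]{Ba} A. Bachelot, The Hawking effect, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 70 (1999).

\bibitem[BG]{BG} P. Bouvier, C. G\'erard, Hawking effect for a toy model of interacting fermions, Ann. Henri Poincar\'e 16 (2015).

\bibitem[BJ]{BJ} M. Brum, S. E. Jor\'as, Hadamard state in Schwarzschild-de Sitter spacetime, Class. Quantum Grav. 32 (2015).

\bibitem[DBM]{DBM} S. De Bi\`evre, M. Merkli, The Unruh effect revisited, Class. Quantum Grav. 23 (2006).

\bibitem[DG]{DG} J. Derezi\'nski, C. G\'erard, Scattering theory of infrared divergent Pauli-Fierz Hamiltonians, Ann. Henri Poincar\'e 5 (2004).

\bibitem[DJ]{DJ} J. Derezi\'nski, V. Jak\v si\'c, Return to equilibrium for Pauli-Fierz systems, Ann. Henri Poincar\'e 4 (2003).

\bibitem[DJP1]{DJP1} J. Derezi\'nski, V. Jak\v si\'c, C.-A. Pillet, Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states, Rev. Math. Phys. 15 (2003).

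\bibitem[DJP2]{DJP2} J. Derezi\'nski, V. Jak\v si\'c, C.-A. Pillet, Miniatures on open quantum systems, arXiv:2601.20373.

\bibitem[DGK]{DGK} W. De Roeck, M. Griesemer, A. Kupiainen, Asymptotic completeness for the massless spin-boson model, Adv. Math. 268 (2015).

\bibitem[DRK]{DRK} W. De Roeck, A. Kupiainen, `Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion, Comm. Math. Phys. 305 (2011).

\bibitem[Dr]{Dr} A. Drouot, A quantitative version of Hawking radiation, Ann. Henri Poincar\'e 18 (2017).

\bibitem[Dy]{Dy} S. Dyatlov, Exponential energy decay for Kerr-de Sitter black holes beyond event horizons, Math. Res. Lett. 18 (2011).

\bibitem[FH]{FH} K. Fredenhagen, R. Haag, On the derivation of Hawking radiation associated with the formation of a black hole, Comm. Math. Phys. 127 (1990).

\bibitem[GHPS1]{GHPS1} C. G\'erard, F. Hiroshima, A. Panati, A. Suzuki, Infrared divergence of a scalar quantum field model on a pseudo Riemannian manifold, arXiv:0904.2805.

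\bibitem[GHPS2]{GHPS2} C. G\'erard, F. Hiroshima, A. Panati, A. Suzuki, Infrared problem for the Nelson model on static space-times, arXiv:1004.5204.

\bibitem[GHPS3]{GHPS3} C. G\'erard, F. Hiroshima, A. Panati, A. Suzuki, Absence of ground state for the Nelson model on static space-times, arXiv:1012.2655.

\bibitem[GHK]{GHK} R. Gohm, F. Haag, B. K\"ummerer, Universal preparability of states and asymptotic completeness, arXiv:1605.00315.

\bibitem[H\"a]{Haf} D. H\"afner, Creation of fermions by rotating charged black holes, M\'em. Soc. Math. Fr. 117 (2009).

\bibitem[HM]{HM} M. Hairer, J. C. Mattingly, Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing, Ann. of Math. 164 (2006).

\bibitem[Ha]{Ha} S. W. Hawking, Particle creation by black holes, Comm. Math. Phys. 43 (1975).

\bibitem[HV]{HV} P. Hintz, A. Vasy, Analysis of linear waves near the Cauchy horizon of cosmological black holes, J. Math. Phys. 58 (2017).

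\bibitem[HWZ]{HWZ} S. Hollands, R. M. Wald, J. Zahn, Quantum instability of the Cauchy horizon in Reissner-Nordstr\"om-deSitter spacetime, Class. Quantum Grav. 37 (2020).

\bibitem[JP]{JP1} V. Jak\v si\'c, C.-A. Pillet, On a model for quantum friction III. Ergodic properties of the spin-boson system, Comm. Math. Phys. 178 (1996).

\bibitem[KSK]{KSK} A. Komech, H. Spohn, M. Kunze, Long-time asymptotics for a classical particle interacting with a scalar wave field, Comm. Partial Differential Equations 22 (1997).

\bibitem[KLU]{KLU} Y. Kurylev, M. Lassas, G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, Invent. Math. 212 (2018).

\bibitem[MB]{MB} H. Maassen, D. Botvich, A Galton-Watson estimate for Dyson series, arXiv:2607.03235.

\bibitem[MMS]{MMS} M. Merkli, M. M\"uck, I. M. Sigal, Theory of non-equilibrium stationary states as a theory of resonances, Ann. Henri Poincar\'e 8 (2007).

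\bibitem[Ne]{Ne} E. Nelson, Interaction of nonrelativistic particles with a quantized scalar field, J. Math. Phys. 5 (1964).

\bibitem[Se]{Se} G. L. Sewell, Quantum fields on manifolds: PCT and gravitationally induced thermal states, Ann. Physics 141 (1982).

\bibitem[Ve]{Ve} R. Verch, Local definiteness, primarity and quasiequivalence of quasifree Hadamard quantum states in curved spacetime, Comm. Math. Phys. 160 (1994).

\end{thebibliography}

\end{document}
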